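\documentclass[11pt,reqno]{amsart}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[A short proof of the $h^{2/3}$ estimate]
{A short proof of the $h^{2/3}$ error estimate for difference
approximations of uniformly nondegenerate Bellman's equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short self-contained proof of Krylov's theorem that
finite-difference solutions of a uniformly elliptic Bellman's
equation in a bounded $C^{2}$ domain converge at the rate $h^{2/3}$.
No estimates of second-order differences or derivatives of solutions
are used, and Lipschitz coefficients suffice.
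\end{abstract}

\maketitle

Monotone difference schemes for fully nonlinear second-order
equations converge under very general conditions, by a theorem of
Barles and Souganidis \cite{BS}. For Bellman's equations, error bounds
go back to Krylov \cite{Kr97,Kr00}. He mollified a supersolution of
the equation to get an approximate supersolution of the scheme, and
in \cite{Kr97} he also let the equation and the scheme exchange roles.
Barles and Jakobsen \cite{BJ05} improved the bounds for general
monotone schemes.

More is known for schemes built from pure second-order differences.
For possibly degenerate equations with Lipschitz coefficients the
error is of order $h^{1/2}$; see Krylov \cite{Kr05} and, for domains,
Dong and Krylov \cite{DK07}. For weakly nondegenerate equations with
constant coefficients in the whole space it is of order $h$
\cite{DK05}. In \cite{Kr12} Krylov obtained the order $h^{2/3}$ for
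uniformly nondegenerate equations with $C^{1,1}$ coefficients in a
bounded domain. His proof, the only one we know of, depends on interior
estimates of first- and second-order differences of the approximate
solutions. These occupy two separate articles \cite{Kr12.1,Kr12.2},
and the second-order estimate requires a stencil of special structure.

Our purpose is to show that the second-order estimate can be dispensed
with. We smooth a supersolution $u$ by taking its local mean at scale
$\eps$ \emph{minus a multiple of its local variance}. Let $S$ be the
local standard deviation of the first-order differences of $u$. For
$\eps=h^{2/3}$, freezing the coefficients and changing the mesh size
cause errors of order $S+\eps$, while the variance contributes a
negative term of order $S^{2}/\eps$. The sum is at most a constant
times $\eps$ whatever the value of $S$. Hence only a Lipschitz
estimate is needed, and we prove it in full. One lemma gives both
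sides of the error bound.

Several ingredients are borrowed. The symmetric treatment of the
equation and the scheme is from \cite{Kr97}. The choice $\eps=h^{2/3}$
and the use of Taylor's formula up to the sixth order are from
\cite{Kr12}. The Lipschitz estimate is a condensed form of the discrete
Bernstein method of \cite{Kr05,Kr12.1}. In particular, the use of
negative parts of differences, of identity \eqref{eq:second}, and of one
additional direction comes from Sections 4 and 5 of \cite{Kr05}.
Finally, ``mean minus variance'' is the two-term expansion of the
Hopf--Cole average $-\gamma^{-1}\ln E e^{-\gamma u}$, a smooth relative
of the inf-convolution. Inf-convolutions are a standard tool for
viscosity solutions \cite{CIL} and were applied to error bounds by
Caffarelli and Souganidis \cite{CS} and Turanova \cite{Tu}. We have
not seen the variance used in the way it is used here.

\section{Main results}\label{sec:main}

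Let $B$ be the closed unit ball in $\bR^{d}$ and let $A$ be a nonempty
set. The index $k$ runs through $\pm1,\dots,\pm d_{1}$. The data are
vectors $l_{k}\in B$, constants $0<\kappa\le K$, and real functions
$a^{\alpha}_{k},b^{\alpha}_{k},c^{\alpha},f^{\alpha}$
($\alpha\in A$), $g$, and $\psi$ on $\bR^{d}$.

\begin{assumption}\label{as:coef}
(i) The functions
$a^{\alpha}_{k},b^{\alpha}_{k},c^{\alpha},f^{\alpha}$
are bounded by $K$ in absolute value and are Lipschitz with constant
$K$. Also $\|g\|_{C^{1,1}(\bR^{d})}\le K$.

(ii) The vectors $l_{k}$ span $\bR^{d}$, and
$$
l_{-k}=-l_{k},\qquad a^{\alpha}_{-k}=a^{\alpha}_{k}\ge\kappa,\qquad
c^{\alpha}\ge\kappa .
$$
\end{assumption}

\begin{assumption}\label{as:domain}
We have $\psi\in C^{2}(\bR^{d})$, the set $\Omega=\{\psi>0\}$ is a
bounded domain, and $|D\psi|\ge1$ on $\partial\Omega$.
\end{assumption}

Put $\rho(x)=\operatorname{dist}(x,\bR^{d}\setminus\Omega)$ and, for
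$h\ge0$,
$$
\Omega_{h}=\{\rho>h\}=\{x:x+hB\subset\Omega\}.
$$
For $h>0$ and $e\in B$ let
$$
\delta_{h,e}u(x)=\frac{u(x+he)-u(x)}{h},\qquad
\delta_{h,k}=\delta_{h,l_{k}},\qquad
\Delta_{h,k}=\frac{\delta_{h,k}+\delta_{h,-k}}{h}.
$$
For $h=0$ let $\delta_{0,k}=D_{l_{k}}$ and
$\Delta_{0,k}=D^{2}_{l_{k}}$, where
$D_{l}u=\langle l,Du\rangle$. For all $h\ge0$ define
\begin{equation}\label{eq:L}
L^{\alpha}_{h}u=\sum_{k}\big(a^{\alpha}_{k}\Delta_{h,k}u
+b^{\alpha}_{k}\delta_{h,k}u\big)-c^{\alpha}u,\qquad
H_{h}[u]=\sup_{\alpha\in A}\,[L^{\alpha}_{h}u+f^{\alpha}],
\end{equation}
and consider the problem
\begin{equation}\label{eq:problem}
H_{h}[u]=0\quad\text{in }\Omega_{h},\qquad
u=g\quad\text{in }\bR^{d}\setminus\Omega_{h}.
\end{equation}
For $h>0$ this is the scheme of \cite{Kr12}. For $h=0$ it is the
Dirichlet problem for Bellman's equation, which is then required to
hold almost everywhere.

In the next two theorems $h_{0}\in(0,\kappa/K]$ and $N$ are constants
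depending only on $d,d_{1},\kappa,K,\psi$, and the vectors $l_{k}$.

\begin{theorem}\label{th:lip}
For $h\in(0,h_{0}]$ problem \eqref{eq:problem} has exactly one bounded
solution $v_{h}$. It is Borel measurable, and for all $x,y\in\bR^{d}$
\begin{align}
|v_{h}(x)-g(x)|&\le N\rho(x),\label{eq:boundary}\\
|v_{h}(x)-v_{h}(y)|&\le N(|x-y|+h).\label{eq:lip}
\end{align}
\end{theorem}

\begin{theorem}\label{th:rate}
Let $h\in(0,h_{0}]$.

(i) If $0<h'\le h$, then $|v_{h}-v_{h'}|\le Nh^{2/3}$ on $\bR^{d}$.

(ii) If $v\in C^{1,1}_{loc}(\Omega)\cap C^{0,1}(\bR^{d})$ solves
\eqref{eq:problem} with $h=0$, then
$$
|v_{h}-v|\le Nh^{2/3}\quad\text{on }\bR^{d}.
$$
\end{theorem}

\begin{remark}
Theorem \ref{th:rate}(ii) contains the main theorem of \cite{Kr12}
(Theorem 1.4 there). The scheme, the domain, and the class to which
$v$ belongs are the same. Three hypotheses of \cite{Kr12} have been
dropped: that the coefficients are in $C^{1,1}$, that the $l_{k}$ have
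rational coordinates, and that the stencil is formed by pairwise sums
of vectors from a smaller one. The bounds on second-order
differences and derivatives in Theorems 1.2 and 1.3 of \cite{Kr12},
which are of interest in their own right, are neither used nor
reproved here.
\end{remark}

\begin{remark}
The existence of $v$ belongs to the classical theory of Bellman's
equations (see \cite{Sa} and Remark 1.2 of \cite{Kr12}). No estimate
from that theory enters our proofs. By assertion (i) alone, $v_{h}$
converges uniformly at the rate $h^{2/3}$, and assertion (ii)
identifies the limit. Apart from calculus and the contraction
principle we use only Jensen's lemma, which is stated below and
serves to prove the usual maximum principle.
\end{remark}

Section \ref{sec:max} contains the maximum principle and Section
\ref{sec:lip} the proof of Theorem \ref{th:lip}. The new step is in
Section \ref{sec:smooth}, and Theorem \ref{th:rate} is deduced from it
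in Section \ref{sec:rate}. Unless stated otherwise, $N$ stands for
constants, not always the same, with the dependence described above.
We write $t_{\pm}=\max(\pm t,0)$.

\section{On the maximum principle}\label{sec:max}

For $0<h\le\kappa/K$ the symmetry of $a^{\alpha}_{k}$ in $k$ gives
\begin{equation}\label{eq:jump}
L^{\alpha}_{h}u=h^{-1}\sum_{k}q^{\alpha}_{k}\delta_{h,k}u-c^{\alpha}u,
\qquad q^{\alpha}_{k}:=2a^{\alpha}_{k}+hb^{\alpha}_{k}\in[\kappa,3K].
\end{equation}

For $h=0$ we need Jensen's lemma \cite[Lemma A.3]{CIL}: if $\varphi$ is
semiconvex near a point $x_{0}$ of strict local maximum and $r>0$, then
the points of $x_{0}+rB$ at which $\varphi+\langle p,\cdot\rangle$ has
a local maximum for some $p\in rB$ form a set of positive measure.

\begin{lemma}\label{le:max}
Let $0\le h\le\kappa/K$ and $\beta\ge0$, let $G\subset\Omega$ be open,
and let $u,w$ be bounded functions on $\bR^{d}$. If $h=0$, assume also
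that $u,w\in C(\bR^{d})\cap C^{1,1}_{loc}(G)$. Suppose that
$H_{h}[w]\le H_{h}[u]+\kappa\beta$ in $G$ (a.e.\ if $h=0$) and that
$u\le w+\beta$ outside $G$. Then $u\le w+\beta$ on $\bR^{d}$.
\end{lemma}

\begin{proof}
Put $z=u-w$ and suppose that $m:=\sup z>\beta$. In $G$
(a.e.\ if $h=0$)
\begin{equation}\label{eq:z}
\sup_{\alpha}L^{\alpha}_{h}z\ge H_{h}[u]-H_{h}[w]\ge-\kappa\beta .
\end{equation}
If $h>0$, take $x_{n}\in G$ with $z(x_{n})\to m$. Then
$\delta_{h,k}z(x_{n})\le o(1)$. If $h=0$, the value $m$ is attained at
some $x_{0}\in G$. Jensen's lemma for $z-|x-x_{0}|^{4}$ then provides
points $x_{n}\to x_{0}$ at which \eqref{eq:z} holds,
$Dz(x_{n})\to0$, and $D^{2}_{l_{k}}z(x_{n})\le o(1)$. By
\eqref{eq:jump} in the first case and \eqref{eq:L} in the second,
$\sup_{\alpha}L^{\alpha}_{h}z(x_{n})\le-\kappa m+o(1)$. This
contradicts \eqref{eq:z}.
\end{proof}

\section{Proof of Theorem \ref{th:lip}}\label{sec:lip}

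\emph{Solvability.} Let $0<h\le\kappa/K$. Set $Tu=u+\tau H_{h}[u]$ in
$\Omega_{h}$ and $Tu=g$ elsewhere. If $\tau=\tau(h)>0$ is small, then
by \eqref{eq:jump} the quantity $(u+\tau L^{\alpha}_{h}u)(x)$ is a
combination of $u(x)$ and the $u(x+hl_{k})$ with nonnegative weights
whose sum is at most $1-\tau\kappa$. So $T$ is a contraction of the
space of bounded functions, and its fixed point $v_{h}$ is the only
bounded solution of \eqref{eq:problem}. Since $H_{h}[u](x)$ is a
continuous function of $x$, $u(x)$, and the $u(x+hl_{k})$, the map $T$
preserves Borel measurability. Hence $v_{h}=\lim T^{n}0$ is Borel.

\medskip
\emph{Proof of \eqref{eq:boundary}.} For $\lambda>0$ the function
$\Psi=1-e^{-\lambda\psi}$ satisfies
$$
L^{\alpha}_{0}\Psi\le\lambda e^{-\lambda\psi}
\Big(N-\lambda\kappa\sum_{k}(D_{l_{k}}\psi)^{2}\Big)-\kappa\Psi
\quad\text{in }\bar\Omega,
$$
with $N$ independent of $\lambda$. As the $l_{k}$ span $\bR^{d}$, there
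is an $r>0$ such that $\sum_{k}(D_{l_{k}}\psi)^{2}\ge r$ on
$\bar\Omega\cap\{\psi\le r\}$. On this set the right-hand side is
negative for large $\lambda$. On $\{\psi\ge r\}$ it tends to $-\kappa$
uniformly as $\lambda\to\infty$. We can therefore fix $\lambda$ and
$\sigma>0$ so that $L^{\alpha}_{0}\Psi\le-2\sigma$ in $\bar\Omega$ for
all $\alpha$. Since $\Psi\in C^{2}(\bR^{d})$, there is an
$h_{0}\in(0,\kappa/K]$ such that for $h\le h_{0}$ and all $\alpha$
$$
L^{\alpha}_{h}(\Psi_{+})=L^{\alpha}_{h}\Psi\le-\sigma
\quad\text{in }\Omega_{h}.
$$
Also $|L^{\alpha}_{h}g+f^{\alpha}|\le N$. Thus for a large constant
$N_{0}$ we have
$H_{h}[g+N_{0}\Psi_{+}]\le0\le H_{h}[g-N_{0}\Psi_{+}]$ in $\Omega_{h}$,
and Lemma \ref{le:max} yields $|v_{h}-g|\le N_{0}\Psi_{+}\le N\rho$.
In particular, $|v_{h}|\le N$.

\medskip
\emph{Proof of \eqref{eq:lip}.} Write $u=v_{h}$,
$\delta_{k}=\delta_{h,k}$, $\Delta_{k}=\Delta_{h,k}$, and
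$|\nabla\varphi|^{2}=\sum_{k}(\delta_{k}\varphi)^{2}$. Fix an arbitrary
$l\in B$ and set
$$
p=(\delta_{h,l}u)_{-},\qquad p_{k}=(\delta_{k}u)_{-},\qquad
V=p+\sum_{k}p_{k}^{2}+\nu u^{2},
$$
where the constant $\nu>0$ is chosen below. It is enough to show that
$V\le N$. Indeed, then $u(y)-u(y+hl)\le Nh$ for all $y\in\bR^{d}$ and
$l\in B$, and \eqref{eq:lip} follows by going from one point to the
other in steps of length at most $h$.

Take a point $x$ with $V(x)\ge\sup V-h^{2}$. If $\rho(x)\le2h$, then
$|u-g|\le Nh$ on $x+hB$ by \eqref{eq:boundary}, so that
$V(x)\le N(1+\nu)$. Suppose now that $\rho(x)>2h$, in which case
$x+hB\subset\Omega_{h}$. Put
$$
P=|\nabla u(x)|,\qquad
Q=\Big(\sum_{k}|\nabla p_{k}(x)|^{2}\Big)^{1/2}.
$$
Adding the equalities
$h\delta_{k}p_{-k}=(\delta_{k}u)_{+}-(\delta_{-k}u)_{-}$ for $k$ and
$-k$ we find
\begin{equation}\label{eq:second}
\Delta_{k}u=\delta_{k}p_{-k}+\delta_{-k}p_{k},\qquad\text{so that}
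\quad|\Delta_{k}u(x)|\le2Q .
\end{equation}

Choose $\alpha$ with $-h\le L^{\alpha}_{h}u(x)+f^{\alpha}(x)\le0$, and
let $L_{y}$ be the operator $L^{\alpha}_{h}$ with coefficients frozen at
$y$. If $e\in B$ and $y=x+he$, then $L_{y}u(y)+f^{\alpha}(y)\le0$.
Therefore, by \eqref{eq:L} and \eqref{eq:second},
\begin{align*}
hL_{y}\delta_{h,e}u(x)&=L_{y}u(y)-L_{y}u(x)\\
&\le h+f^{\alpha}(x)-f^{\alpha}(y)+(L_{x}-L_{y})u(x)\le Nh(1+P+Q).
\end{align*}
For any function $\varphi$, one of the nonnegative functions
$\varphi_{-}$ and $\varphi_{-}+\varphi$ vanishes at $x$. By
\eqref{eq:jump} this implies
$L_{y}(\varphi_{-})(x)\ge-(L_{y}\varphi(x))_{+}$. Hence
$$
L_{x+hl}\,p(x)\ge-N(1+P+Q),\qquad
L_{x+hl_{k}}\,p_{k}(x)\ge-N(1+P+Q).
$$

Let $L=L_{x+hl}$. It follows from \eqref{eq:jump} that for any
$\varphi$ and $y\in x+hB$
$$
|(L-L_{y})\varphi|\le N(|\nabla\varphi|+|\varphi|),\qquad
L(\varphi^{2})\ge2\varphi L\varphi+\kappa|\nabla\varphi|^{2}.
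$$
The first inequality shows that, at $x$, we have $|Lu|\le N(1+P)$ and
that $Lp_{k}$, like $Lp$, is at least $-N(1+P+Q)$. The second one and
$0\le p_{k}(x)\le P$ then give
\begin{align*}
LV(x)&\ge\kappa Q^{2}+\nu\kappa P^{2}-N(1+P)(1+P+Q)-N\nu(1+P)\\
&\ge(\nu\kappa-N_{1})P^{2}-N_{1}-N\nu(1+P),
\end{align*}
with $N,N_{1}$ independent of $\nu$. For $\nu=(N_{1}+1)/\kappa$ we
obtain $LV(x)\ge-N$. On the other hand, $\delta_{k}V(x)\le h$ by the
choice of $x$, so $LV(x)\le N-\kappa V(x)$ by \eqref{eq:jump}. Thus
$V(x)\le N$, as required. \qed

\section{On smoothing supersolutions}\label{sec:smooth}

Let $\zeta$ be the multiple of $(1-|x|^{2})_{+}^{7}$ with integral one.
Then $\zeta\in C^{6}(\bR^{d})$ and
\begin{equation}\label{eq:zeta}
|D^{n}\zeta|\le N\sqrt{\zeta},\qquad 0\le n\le3 .
\end{equation}
For $\eps>0$ define the local mean and the local covariance by
$$
\bar\varphi(x)=\int\varphi(x+\eps y)\zeta(y)\,dy,\qquad
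C(\varphi,\chi)=\overline{\varphi\chi}-\bar\varphi\,\bar\chi .
$$
The covariance does not change when constants are added to its
arguments. Differentiating the kernel we get
\begin{alignat}{2}
|D^{n}\bar\varphi(x)|&\le N\eps^{-n}\sup_{x+\eps B}|\varphi|,
&\qquad&0\le n\le6,\label{eq:sup}\\
|D^{n}\bar\varphi(x)|&\le N\eps^{-n}
\big(\,\overline{\varphi^{2}}(x)\big)^{1/2},
&&0\le n\le3,\label{eq:L2}
\end{alignat}
where \eqref{eq:L2} uses \eqref{eq:zeta} and the Cauchy--Schwarz
inequality.

\begin{lemma}\label{le:smooth}
Let $\eps\in(0,1]$, $s,t\in[0,\eps^{3/2}]$, and $M\ge1$. Let $u$ be a
Borel function on $\bR^{d}$, of class $C^{1,1}_{loc}(\Omega)$ if $s=0$,
such that $H_{s}[u]\le0$ a.e.\ in $\Omega_{s}$ and
$$
|u(x)|\le M,\qquad|u(x)-u(y)|\le M(|x-y|+s)
\quad\text{for all }x,y\in\bR^{d}.
$$
Put
$$
w=\bar u-\frac{\gamma}{2}\,C(u,u),\qquad\gamma=\frac{1}{3M\eps}.
$$
Then $w\in C^{6}(\bR^{d})$, $|w-u|\le N\eps$ on $\bR^{d}$, and
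$$
H_{t}[w]\le N\eps\quad\text{in }\Omega_{2\eps}.
$$
Here and in the proof the constants depend only on
$d,d_{1},\kappa,K$, and $M$.
\end{lemma}

\begin{proof}
Note that $s\le\eps$. Subtracting the constant $u(x)$ from $u$
subtracts the same constant from $w$, and $|u-u(x)|\le2M\eps$ on
$x+\eps B$. So \eqref{eq:sup} and Leibniz's rule show that on $\bR^{d}$
\begin{equation}\label{eq:crude}
|w-u|\le N\eps,\qquad|D^{n}w|\le N\eps^{1-n},\quad1\le n\le6 .
\end{equation}

Fix $x_{0}\in\Omega_{2\eps}$ and $\alpha\in A$. Drop the index $\alpha$
and write $\delta_{k}=\delta_{s,k}$, $\Delta_{k}=\Delta_{s,k}$, and
$$
E\varphi=\bar\varphi(x_{0})=\int\varphi\eta\,dy,\qquad
\eta(y)=\eps^{-d}\zeta\big((y-x_{0})/\eps\big).
$$
Introduce
$$
\omega=1-\gamma(u-Eu),\qquad\xi_{k}=\delta_{k}u-E\delta_{k}u,\qquad
S=\Big(\sum_{k}E\xi_{k}^{2}\Big)^{1/2}.
$$
We have $|\delta_{k}u|\le2M$, $|\xi_{k}|\le4M$, and $E\omega=1$. On
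$x_{0}+\eps B$ we have $|u-Eu|\le3M\eps$ and hence $0\le\omega\le2$.
This ball lies in $\Omega_{s}$, so
\begin{equation}\label{eq:average}
E[\omega(L_{s}u+f)]\le0 .
\end{equation}
We shall compare the left-hand side with $(L_{t}w+f)(x_{0})$.

\smallskip
\emph{Step 1. Differences of $w$.} The operators $\delta_{k}$ and
$\Delta_{k}$ commute with taking the mean, and
$$
\delta_{k}(\varphi^{2})=2\varphi\delta_{k}\varphi
+s(\delta_{k}\varphi)^{2},\qquad
\Delta_{k}(\varphi^{2})=2\varphi\Delta_{k}\varphi
+(\delta_{k}\varphi)^{2}+(\delta_{-k}\varphi)^{2}.
$$
For $s=0$ these are the ordinary product rules, valid a.e.\ for
$C^{1,1}$ functions. Applying them to $u$ and $\bar u$ we obtain
\begin{align}
\delta_{k}w-E\delta_{k}u&=\bar\xi_{k}
+C\big(\omega-\tfrac12\gamma s\xi_{k},\,\xi_{k}\big)
\quad\text{near }x_{0},\label{eq:first}\\
\Delta_{k}w(x_{0})&=E[\omega\Delta_{k}u]
-\tfrac12\gamma E(\xi_{k}^{2}+\xi_{-k}^{2}).\label{eq:gain}
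\end{align}
The function $\omega-\frac12\gamma s\xi_{k}$ is bounded by $3$ on
$x_{0}+\eps B$. Therefore \eqref{eq:first}, \eqref{eq:L2}, and
Leibniz's rule give
\begin{equation}\label{eq:fine}
|D^{n}(\delta_{k}w-E\delta_{k}u)(x_{0})|\le N\eps^{-n}S,
\qquad0\le n\le3 .
\end{equation}

\smallskip
\emph{Step 2. Freezing the coefficients.} We claim that
\begin{equation}\label{eq:freeze}
(L_{s}w+f)(x_{0})\le N(S+\eps)-\kappa\gamma S^{2}.
\end{equation}
By the Lipschitz continuity of the coefficients, \eqref{eq:crude}, and
\eqref{eq:fine} with $n=0$,
\begin{align*}
E[\omega(f-cu)]&=(f-cw)(x_{0})+O(\eps),\\
E[\omega b_{k}\delta_{k}u]
&=b_{k}(x_{0})\big(E\delta_{k}u+E[\omega\xi_{k}]\big)+O(\eps)
=(b_{k}\delta_{k}w)(x_{0})+O(S+\eps).
\end{align*}
Next, with $\chi_{k}=(a_{k}-a_{k}(x_{0}))\omega$, identity
\eqref{eq:gain} and $a_{k}\ge\kappa$ imply
$$
\sum_{k}E[\omega a_{k}\Delta_{k}u]\ge
\sum_{k}(a_{k}\Delta_{k}w)(x_{0})+\kappa\gamma S^{2}
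+\sum_{k}E[\chi_{k}\Delta_{k}u].
$$
Thus \eqref{eq:freeze} will follow from \eqref{eq:average} once we show
that
\begin{equation}\label{eq:comm}
|E[\chi_{k}\Delta_{k}u]|\le N(S+\eps).
\end{equation}

Summation by parts (integration by parts if $s=0$) gives
$$
E[\chi_{k}\Delta_{k}u]=-\int\xi_{k}\,\delta_{k}(\chi_{k}\eta)\,dy,
\qquad
\delta_{k}(\chi_{k}\eta)=\eta\,\delta_{k}\chi_{k}
+\chi_{k}(\cdot+sl_{k})\,\delta_{k}\eta .
$$
The integrand vanishes outside $x_{0}+2\eps B$. On $x_{0}+3\eps B$ we
have $|a_{k}-a_{k}(x_{0})|\le N\eps$, $|\omega|\le N$, and
$|\delta_{k}\omega|\le\eps^{-1}$ (a.e.). So on $x_{0}+2\eps B$ we have
$|\delta_{k}\chi_{k}|\le N$ (a.e.) and
$|\chi_{k}(\cdot+sl_{k})|\le N\eps$. By Taylor's formula,
\eqref{eq:zeta}, and $s^{2}\le\eps^{3}$,
\begin{align*}
|\delta_{k}(\chi_{k}\eta)|
&\le N\eta+N\eps\big(|D\eta|+s|D^{2}\eta|+s^{2}\sup|D^{3}\eta|\big)\\
&\le N\eps^{-d/2}\sqrt{\eta}+N\eps^{1-d}.
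\end{align*}
Multiply this by $|\xi_{k}|$ and integrate over $x_{0}+2\eps B$. The
first term contributes at most $NS$ by the Cauchy--Schwarz inequality,
and the second at most $N\eps$. This proves \eqref{eq:comm} and
\eqref{eq:freeze}.

\smallskip
\emph{Step 3. Changing the mesh size.} Fix $k$ and write
$\partial=D_{l_{k}}$. The operator $\frac12(\delta_{k}-\delta_{-k})$ is
the central difference with step $s$, and equals $\partial$ if $s=0$.
By \eqref{eq:crude}, for $n=1,3$,
$$
\big|\partial^{n+1}w-\tfrac12\partial^{n}(\delta_{k}w-\delta_{-k}w)\big|
\le s^{2}\sup|\partial^{n+3}w|\le N\eps^{1-n}.
$$
Together with \eqref{eq:fine} this yields
$$
|\partial^{2}w(x_{0})|\le N\eps^{-1}(S+\eps),\qquad
|\partial^{4}w(x_{0})|\le N\eps^{-3}(S+\eps).
$$
Hence for any $r\in[0,\eps^{3/2}]$, by Taylor's formula and
\eqref{eq:crude}, at $x_{0}$
\begin{align*}
|\delta_{r,k}w-\partial w|&\le r|\partial^{2}w|
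+r^{2}\sup|\partial^{3}w|\le N(S+\eps),\\
|\Delta_{r,k}w-\partial^{2}w|&\le r^{2}|\partial^{4}w|
+r^{4}\sup|\partial^{6}w|\le N(S+\eps).
\end{align*}
Taking $r=s$ and $r=t$ we get $|L_{t}w-L_{s}w|(x_{0})\le N(S+\eps)$.
Now \eqref{eq:freeze} gives
$$
(L_{t}w+f)(x_{0})\le N\eps+NS-\kappa\gamma S^{2}
\le N\eps+\frac{N^{2}}{4\kappa\gamma}.
$$
Since $\gamma^{-1}=3M\eps$ and $x_{0},\alpha$ are arbitrary, the lemma
follows.
\end{proof}

\begin{remark}
For the plain mollification ($\gamma=0$) the same computation leaves
the error $N(S+\eps)$, and one has to prove that $S$ is of order
$\eps$. That is a second-order estimate for $u$. The last term in
\eqref{eq:gain} takes its place.
\end{remark}

\section{Proof of Theorem \ref{th:rate}}\label{sec:rate}

(i) Let $\eps=h^{2/3}$ and $s,t\in(0,h]$. By Theorem \ref{th:lip},
Lemma \ref{le:smooth} applies to $u=v_{s}$. The resulting function $w$
satisfies
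$$
H_{t}[w]\le N\eps=H_{t}[v_{t}]+N\eps
\quad\text{in }\Omega_{2\eps}\subset\Omega_{t}.
$$
Outside $\Omega_{2\eps}$ both $v_{s}$ and $v_{t}$ are within $N\eps$ of
$g$ by \eqref{eq:boundary}, so $v_{t}\le w+N\eps$ there. By Lemma
\ref{le:max},
$$
v_{t}\le w+N\eps\le v_{s}+Nh^{2/3}\quad\text{on }\bR^{d}.
$$
The choices $(s,t)=(h,h')$ and $(s,t)=(h',h)$ give assertion (i).

(ii) The function $v_{0}:=v$ is bounded and Lipschitz and equals $g$
outside $\Omega$. It therefore satisfies \eqref{eq:boundary} and
\eqref{eq:lip} with $h=0$ and a constant depending on $v$. Lemmas
\ref{le:max} and \ref{le:smooth} both allow the mesh size zero, so the
argument just given works with $h'=0$. It shows that
$|v_{h}-v|\le N'h^{2/3}$, where $N'$ may depend on $v$ but not on $h$.
In particular $v_{h'}\to v$ as $h'\downarrow0$, and passing to the
limit in (i) we can replace $N'$ with $N$. \qed

\end{document}
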